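# Rapid Mixing of the Up-Down Markov Chain on 2-Orientations of Quadrangulations of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-orientation of a plane quadrangulation gives outdegree 2 to every inner vertex. The up-down Markov chain on these orientations moves by reversing directed four-cycles. Felsner and Heldt proved that it is rapidly mixing if the inner vertices have degree at most 4, and that it can be slowly mixing if the degrees are unbounded.

We prove that the chain is rapidly mixing for every fixed bound on the degree. If there are $n$ vertices and the inner vertices have degree at most $\Delta$, then the mixing time is $n^{O(\Delta^{16})}$. The proof shrinks the quadrangulation in logarithmically many rounds of face contractions. The loss in each round is controlled by a correlation inequality, which we derive from the Hodge–Riemann relations of Ardila, Denham and Huh.

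## 1 Introduction

An $\alpha$-orientation of a graph is an orientation in which each vertex $v$ has a prescribed outdegree $\alpha(v)$. On plane graphs, suitable choices of $\alpha$ encode Eulerian orientations, spanning trees, Schnyder woods and bipolar orientations. For a fixed plane graph and a fixed $\alpha$ these orientations form a distributive lattice [Fel04]. The random walk on the diagram of this lattice is known as the up-down or face flip Markov chain. We ask when it is rapidly mixing.

Several positive answers rest on the tower moves of Luby, Randall and Sinclair [LRS95]. Fehrenbach and Rüschendorf [FR04] applied them to parts of the square grid, and Creed [Cre09] to parts of the triangular grid. Miracle et al. [MRST16] handled 3-orientations of triangulations of maximum degree at most 6. For 2-orientations of quadrangulations, Felsner and Heldt [FH16] obtained a mixing time of $O(n^8)$ when all inner vertices have degree at most 4. Their coupling does not cover vertices of degree 5. More recently, a block coupling has been developed for the related $k$-heights with small $k$ [FHRW24].

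On the negative side, [FH16] contains quadrangulations on $5n+1$ vertices whose mixing time exceeds $3^{n-3}$. These have a vertex of linear degree. The same paper gives a function $\alpha$ on graphs of maximum degree 6 for which the chain is slowly mixing. So bounded degree does not suffice for $\alpha$-orientations in general, and for 2-orientations every degree bound $\Delta\ge5$ was left open.

We settle all these cases. If the inner vertices of a quadrangulation have degree at most $\Delta$, then the chain on its 2-orientations mixes in time $n^{O(\Delta^{16})}$ (Theorem 2). As in [FH16], the four outer vertices may have any degree.

The proof uses no coupling. Contracting a face along either of its diagonals splits the 2-orientations into those of two smaller quadrangulations. This is the deletion–contraction recursion for bipolar orientations [dFOdMR95]. In each round we contract a constant fraction of the faces and lose a constant factor in the spectral gap. This needs two ingredients.

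First, revealing which diagonals are contracted must leave a constant fraction of the variance of a function. We show that these choices are spectrally independent in the sense of [ALO20], and then argue from local to global as in [AL20, CLV21]. Spectral independence is deduced from the Hodge–Riemann relations in [ADH23]. Relations of this kind were used to bound correlations by Huh, Schröter and Wang [HSW22].

Second, it is the orientation that chooses the diagonal. The faces must therefore be selected so that the degrees stay bounded for every outcome. Here we borrow the idea of protrusions [BFL+16] and the rake and compress steps of tree contraction [MR85].

Our constants are very large, and for $\Delta\le4$ the bound of [FH16] is far better. The examples of [FH16] force the exponent to be at least of order $\Delta/\log\Delta$. We do not determine its exact order, and we do not treat 3-orientations.

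## 2 Preliminaries

We first recall potentials and the splitting of a quadrangulation along four-cycles. We then collect what we need about counting 2-orientations and about mixing times.

### 2.1 2-orientations and their potentials

A *quadrangulation* is a simple plane graph in which every face is bounded by a four-cycle. Equivalently, it is a simple bipartite plane graph with $n\ge4$ vertices and $2n-4$ edges. We call the color classes black and white. An inner face is *free* if its four vertices are inner, and otherwise it is a *ring face*.

A *2-orientation* of $Q$ is an orientation of the inner edges in which every inner vertex has outdegree 2. (In [FH16] the outer edges are oriented too, but their directions are forced.) The set $\Omega(Q)$ of 2-orientations is never empty.

Consider a connected plane multigraph whose faces have degree 4. By Euler's formula, a cycle of length $2k$ that encloses $i$ vertices encloses $2i+k-2$ edges. The cases $k=2$ and $k=1$ give the following.

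**Fact 1.** In a 2-orientation, every edge inside a four-cycle has its tail inside the cycle. If there is a double edge, then there is no 2-orientation.

Fix a reference 2-orientation. The *potential* $h_X$ of $X\in\Omega(Q)$ is the integer function on the faces determined by two rules. It vanishes on the outer face. For each edge, the value on its right minus the value on its left, in the reference orientation, is 1 if $X$ reverses the edge and 0 otherwise.

Ring faces have potential 0. Conversely, every integer function that vanishes on the outer face and the ring faces, and has all these differences in $\{0,1\}$, is the potential of a 2-orientation; see [Fel04]. A difference $h_Y-h_X$ does not depend on the reference.

A four-cycle other than the outer one is *separating* if it encloses a vertex. A quadrangulation without such cycles is *irreducible*. A separating cycle $C$ splits $Q$ into an inner quadrangulation and an outer one, in which $C$ bounds a face. By Fact 1, $\Omega(Q)$ is the product of their sets of 2-orientations. The potential of a face inside $C$ is its potential in the inner quadrangulation plus the potential of the face $C$ in the outer one.

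Repeated splitting decomposes $Q$ into irreducible *parts*. One part is outermost, and each of the others *fills* a face of another part. The unfilled inner faces of the parts are the inner faces of $Q$.

**Lemma 1.** *In an irreducible quadrangulation, no edge of a free face has the same direction in all 2-orientations.*

**Proof.** It suffices to show that in a 2-orientation every edge $(u,v)$ with two inner ends lies on a directed cycle. Suppose not, and let $U$ be the set of vertices from which $u$ can be reached. Then $U$ consists of inner vertices, $v\notin U$, and no edge enters $U$. Hence exactly $2|U|$ edges meet $U$, and $Q-U$ is a quadrangulation. Its face containing $u$ is bounded by a four-cycle that encloses a vertex, so this is the outer cycle. But then $Q-U$ cannot contain the inner vertex $v$. ∎

### 2.2 Bipolar orientations and the beta invariant

For a set $F$ of edges of a graph $G$ we write $G|F$ for the restriction and $G/F$ for the contraction. Let $\beta(G)\ge0$ be Crapo's invariant of the cycle matroid [Cra67]. It is 1 for a single bridge and 0 for a single loop. For graphs with at least two edges it is positive exactly if the graph is nonseparable, and it is invariant under planar duality. If $e$ is neither a loop nor a bridge, then $\beta(G)=\beta(G-e)+\beta(G/e)$.

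A *bipolar orientation* is an acyclic orientation with a unique source and a unique sink, its *poles*.

**Fact 2** [GZ83]**.** If $st$ is an edge of a nonseparable graph $G$, then $G$ has exactly $\beta(G)$ bipolar orientations with source $s$ and sink $t$.

If $s$ and $t$ are distinct but not adjacent, we add the edge $st$ and see that the number is at least $\beta(G)$.

The plane graph $G(Q)$ has the black vertices of $Q$ as vertices. Its edges are the black diagonals of the faces of $Q$, including the outer face. The white diagonals form the dual graph.

**Fact 3** [dFOdMR95]**.** $|\Omega(Q)|=\beta(G(Q))$.

This remains true if $Q$ has double edges. In that case $G(Q)$ is separable and both sides vanish.

### 2.3 Markov chains and mixing times

In one step, the chain $M_2$ on $\Omega(Q)$ picks a four-cycle uniformly at random. If the cycle is directed, it is reversed with probability $1/2$. The chain is symmetric and lazy. Its mixing time $\tau_{\rm mix}$ is the first time at which the total variation distance to the uniform distribution is at most $1/4$, for every starting state.

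All variances below refer to uniform distributions. We use the standard spectral bound; see [LPW09, Chapters 12 and 13].

**Fact 4.** Let $M$ be a symmetric lazy chain on $\Omega$, and suppose that every $\phi:\Omega\to\mathbb R$ satisfies
$$\operatorname{Var}\phi\le \frac{A}{|\Omega|}\sum_{\{X,Y\}}M(X,Y)\,(\phi(X)-\phi(Y))^2 .$$
Then $\tau_{\rm mix}\le A\ln(4|\Omega|)+1$.

## 3 Contracting faces

### 3.1 Deletion and contraction of 2-orientations

Let $f=(a,b,c,d)$ be a free face of $Q$, with $a$ and $c$ black. We form $Q_1$ by merging $a$ with $c$, the edge $ab$ with $cb$, and the edge $ad$ with $cd$. We form $Q_0$ by merging $b$ with $d$ in the same way. The faces of $Q_i$ are those of $Q$ other than $f$. If $e$ is the black diagonal of $f$, then $G(Q_1)=G(Q)/e$ and $G(Q_0)=G(Q)-e$. If $Q_i$ has a 2-orientation, then it is simple by Fact 1, and hence a quadrangulation.

For a 2-orientation $X$, let $o_v$ be the number of edges of $f$ that leave $v$. The *decision* $\xi_f(X)$ is 1 if $o_a=2$, or $o_c=2$, or $f$ is a clockwise cycle. Otherwise $o_b=2$, or $o_d=2$, or $f$ is a counterclockwise cycle, and the decision is 0.

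**Lemma 2.** *For $i\in\{0,1\}$ there is a bijection $X\mapsto X'$ from $\{X:\xi_f(X)=i\}$ to $\Omega(Q_i)$. It keeps the direction of every edge not on $f$, and the directions of the two new edges depend only on the orientation of $f$. If $\xi_f(X)=\xi_f(Y)$, then:*

*(a) $h_{Y'}-h_{X'}=h_Y-h_X$ on all faces other than $f$.*

*(b) If $h_Y-h_X$ takes a single value on the faces sharing an edge with $f$, then it takes this value on $f$.*

**Proof.** By symmetry let $i=1$, so that $o_b,o_d\le1$. Direct the new edge at $b$ away from $b$ exactly if $o_b=1$, and do the same at $d$. Then $b$ and $d$ keep their outdegrees. The merged vertex has outdegree
$$(2-o_a)+(2-o_c)+(1-o_b)+(1-o_d)=2 .$$
Conversely, a 2-orientation of $Q_1$ determines the values $o_b,o_d\in\{0,1\}$ and $o_a,o_c\in\{0,1,2\}$ that $f$ has to supply, and they sum to 4. The vector $(1,1,1,1)$ belongs to the two directed cycles, one of which has decision 1. Every other such vector belongs to exactly one orientation of $f$, and this has decision 1. Hence the map is a bijection.

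For (a), the two functions have the same jumps across all old edges. The jumps around $b$ sum to zero in both graphs. So the jump across the new edge at $b$ is the sum of the jumps across $ab$ and $bc$, and likewise at $d$.

For (b), if the value on $f$ were different, then $X$ and $Y$ would orient $f$ as opposite directed cycles. Their decisions would then differ. ∎

To *contract* $f$ means to reveal $\xi_f$ and to pass to the corresponding $Q_i$. Contractions of vertex-disjoint faces commute.

### 3.2 A bound on correlations

The aim of this subsection is the following inequality.

**Proposition 1.** *Let $\mathcal F$ be a family of vertex-disjoint free faces of a quadrangulation, and suppose that their vertices have degree at most $d$. Then, for all real numbers $t_f$,*
$$\operatorname{Var}\Big(\sum_{f\in\mathcal F}t_f\xi_f\Big)\le 20d^2\sum_{f\in\mathcal F}t_f^2\operatorname{Var}\xi_f .$$

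A *flat* of a graph $G$ is a set $F$ of edges such that $G/F$ has no loop. We only consider flats other than $\emptyset$ and the whole edge set $E$.

**Theorem 1 (Ardila–Denham–Huh).** *Let $G$ be a nonseparable graph with at least four vertices. Let $A$ be the real vector space spanned by symbols $x_F$, one for each flat, modulo the relations*
$$\sum_{F\ni i}x_F=\sum_{F\ni j}x_F\qquad(i,j\in E).\tag{1}$$
*There are a linear form and a symmetric bilinear form on $A$ with*
$$\langle x_F\rangle=\beta(G|F)\,\beta(G/F),$$
$$\langle x_F,x_{F'}\rangle=\beta(G|F)\,\beta((G|F')/F)\,\beta(G/F')\quad\text{for }F\subsetneq F',$$
*and $\langle x_F,x_{F'}\rangle=0$ for incomparable flats. They satisfy $\beta(G)\langle u,u\rangle\le\langle u\rangle^2$ for all $u\in A$.*

We indicate how to read this off from [ADH23]. The space $A$ is the degree one part of the Chow ring of the cycle matroid. Pull it back to the conormal fan, which has dimension $|E|-2$ and carries a convex class $\delta$. Put $\langle u\rangle=\deg(u\,\delta^{|E|-3})$ and $\langle u,v\rangle=\deg(uv\,\delta^{|E|-4})$. Theorem 1.1 of [ADH23] gives the stated values, and also $\deg\delta^{|E|-2}=\beta(G)$. The conormal fan satisfies the Hodge–Riemann relations (Definition 1.5, Theorem 1.6 and the paragraph following it). In degree one they give the inequality with $\delta$ replaced by any strictly convex class, and we pass to the limit.

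The theorem does not list the values $\langle x_F,x_F\rangle$, which are determined by (1). The next lemma will control them.

**Lemma 3.** *Let $N$ be a nonseparable plane graph, and let $Z$ be a cycle or the set of edges at a vertex. Then*
$$\sum_F\beta(N|F)\,\beta(N/F)\le|Z|^2\beta(N),$$
*where $F$ ranges over the sets of at least two edges that contain some but not all edges of $Z$.*

**Proof.** If $F$ contributes, then $N|F$ and $N/F$ are nonseparable and loopless. Moreover, at least two edges lie outside $F$, since otherwise $N/F$ is a loop. Passing to the dual graph and to the complement of $F$ therefore preserves the sum. So we may assume that $Z$ is a cycle, and we fix a direction on it.

Let $F$ contribute, and let $W$ be its vertex set. Choose a maximal subpath of $Z$ contained in $F$, running from $s$ to $v$. Let $t$ precede $s$ on $Z$, and let $w$ follow $v$. As $F$ is a flat, neither $t$ nor $w$ belongs to $W$.

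Take a bipolar orientation of $N|F$ with source $s$ and sink $v$. Take also a bipolar orientation of $N/F$ whose source is the contracted vertex and whose sink is $t$. By Fact 2 there are at least $\beta(N|F)\beta(N/F)$ such pairs. Together the two orientations orient $N$, and all edges between $W$ and its complement leave $W$. The result is acyclic and $s$ is its only source. The edge $vw$ shows that $t$ is its only sink.

In this orientation, $W$ is the set of vertices from which $v$ can be reached. Hence $s$, $v$ and the orientation determine $F$ and the pair. There are at most $|Z|^2$ choices for $(s,v)$, and for each of them $\beta(N)$ orientations by Fact 2. ∎

**Proof of Proposition 1.** Let $G=G(Q)$. It has at least four vertices because $Q$ has a free face. We identify the faces in $\mathcal F$ with their edges in $G$ and put $p_e=\Pr(\xi_e=1)$. Faces with $p_e=0$ can be dropped. By Lemma 2 and Fact 3, for distinct $e,g\in\mathcal F$,
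$$p_e=\frac{\beta(G/e)}{\beta(G)},\qquad \Pr(\xi_e=\xi_g=1)=\frac{\beta(G/\{e,g\})}{\beta(G)} .$$
In particular, $G/e$ is nonseparable and $\{e\}$ is a flat.

Let $u_e$ be the sum of the $x_F$ over all flats $F$ in which $e$ is a bridge. We use repeatedly that $\beta$ vanishes on a graph with a bridge and a further edge. For a start, this gives $\langle u_e\rangle=\beta(G/e)$.

**Claim 1.** $\langle u_e,u_g\rangle=\langle x_{\{e\}},u_g\rangle$ for all $e,g\in\mathcal F$.

Let $F\ne\{e\}$ be a flat in which $e$ is a bridge. We show that $\langle x_F,u_g\rangle=0$. The set $F_0=F-e$ is a flat. The only flats $F'\neq F$ for which $\langle x_F,x_{F'}\rangle$ can be nonzero are $\{e\}$ and $F_0$. Both give the value $w=\beta(G|F_0)\beta(G/F)$. Relation (1) with $i=e$ and $j\notin F$ now yields $\langle x_F,x_F\rangle=-w$.

The edge $g$ is a bridge of $F$ exactly if $g=e$ or $g$ is a bridge of $F_0$. So in $u_g$ the coefficient of $x_F$ is the sum of the coefficients of $x_{\{e\}}$ and $x_{F_0}$, and the terms cancel. △

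**Claim 2.** $\langle u_e,u_g\rangle=\beta(G/\{e,g\})$ for $e\ne g$.

By Claim 1 we have to sum $\beta((G|F)/e)\,\beta(G/F)$ over the flats $F\ni e$ in which $g$ is a bridge. Only $F=\{e,g\}$ can contribute. If this set is not a flat, then $G/\{e,g\}$ has a loop and both sides vanish. △

**Claim 3.** $\langle u_e,u_e\rangle\ge-4d^2\beta(G/e)$.

Let $j\neq e$ be an edge that shares an end with $e$. By (1),
$$u_e=u_e-\sum_{F\ni e}x_F+\sum_{F\ni j}x_F .$$
On the right, $x_{\{e\}}$ has coefficient 0. A flat $F\supsetneq\{e\}$ has a negative coefficient only if $e$ lies on a cycle in $F$ and $j\notin F$. The coefficient is then $-1$.

Let $N=G/e$, and let $Z$ be the set of edges at the contracted vertex, so that $|Z|\le2d$. For such a flat $F$, the set $F-e$ has at least two edges, meets $Z$, and misses $j\in Z$. Since
$$\langle x_{\{e\}},x_F\rangle=\beta(N|(F-e))\,\beta(N/(F-e)),$$
the claim follows from Claim 1 and Lemma 3. △

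Apply Theorem 1 to $u=\sum_e t_eu_e$ and divide by $\beta(G)^2$. This gives
$$\sum_{e\ne g}t_et_g\Pr(\xi_e=\xi_g=1)-\Big(\sum_e t_ep_e\Big)^2\le4d^2\sum_et_e^2p_e .$$
Hence $\operatorname{Var}(\sum t_e\xi_e)\le5d^2\sum t_e^2p_e$. Exchanging black and white gives the same bound with $1-p_e$ in place of $p_e$.

Now split $\mathcal F$ according to whether $p_e\le1/2$, and use the better bound on each part. The variance of the whole sum is then at most $10d^2\sum t_e^2\min\{p_e,1-p_e\}$. Finally, $\min\{p,1-p\}\le2p(1-p)$. ∎

## 4 Rapid mixing for quadrangulations of bounded degree

**Theorem 2.** *Let $Q$ be a plane quadrangulation with $n$ vertices whose inner vertices have degree at most $\Delta$. Then the mixing time of $M_2$ on the 2-orientations of $Q$ is at most $n^{O(\Delta^{16})}$. In particular, $M_2$ is rapidly mixing for every fixed $\Delta$.*

All implied constants are absolute. We fix the parameters
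$$\ell=768,\qquad K=2^\ell\ell^2+1,\qquad D=\max\{\Delta,8K\},$$
$$L=4(D+8),\qquad R=4KL^3,\qquad \varepsilon=\frac1{32KRL^3}.$$
Note that $R=O(D^3)$ and $1/\varepsilon=O(D^6)$.

### 4.1 Systems of quadrangulations

Contractions create separating four-cycles. Reversing such a cycle changes the potential of every face inside it, and this may correspond to a long sequence of flips in the original graph. We therefore work with a larger class of structures, whose moves change only one height at a time.

A *system* is a finite set of irreducible quadrangulations, its *pieces*, each of which has a free face. The free faces are the *sites* of the system. Each piece is either a *root* or is *attached* to a site of another piece, its parent. The parent relation is required to form a forest.

A *state* is a choice of a 2-orientation for each piece, and $\Omega$ denotes the set of states. The *height* of an inner face of a piece is its potential, plus the height of the site of attachment if the piece is attached. A *move* is a pair of states whose heights differ at exactly one site, and there by one. If all pieces are roots, then a move is the reversal of a directed free face. We put
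$$\mathcal E(\phi)=\frac1{|\Omega|}\sum_{\text{moves }\{X,Y\}}(\phi(X)-\phi(Y))^2 .$$

By Subsection 2.1, the states correspond to the integer functions on the sites that satisfy one *constraint* for each edge of a site: the heights of its two faces differ by one of two consecutive values. Here a ring face stands for the site of attachment or, in a root, for a *ground* of height 0.

The next lemma is a comparison argument in the style of [DSC93].

**Lemma 4.** *Consider a family of disjoint sets of sites, called blocks, each of size at most $B$. Then*
$$\frac1{|\Omega|}\sum_{\{X,Y\}}(\phi(X)-\phi(Y))^2\le8^B\,\mathcal E(\phi),$$
*where the sum is over all pairs of states whose heights differ only within one block.*

**Proof.** Fix a block and the heights outside it. The constraints connect every site to the ground. So the sites of the block can be listed such that each shares a constraint with an earlier one, with a site outside the block, or with the ground. Hence at most $2^B$ states have the given heights outside.

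We claim that these states are connected by moves within the block. Let $X\ne Y$ be two of them, named so that the height in $Y$ exceeds the height in $X$ somewhere. Let $T$ be the set of sites where this excess is largest. If a constraint prevents us from raising a site of $T$ in $X$, then its other end also lies in $T$.

Suppose that no site of $T$ can be raised. Then there is a cyclic sequence of constraints whose height differences all take their larger value in $X$. These differences sum to zero in every state, so none of them can ever change. This contradicts Lemma 1. Hence some site of $T$ can be raised, which brings $X$ closer to $Y$. This proves the claim.

Each of the at most $4^B$ pairs is thus joined by a path of at most $2^B$ moves. Apply the Cauchy–Schwarz inequality to each path. Then sum over the blocks and the outside heights, noting that no move occurs for two different choices. ∎

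A system is *admissible* if it satisfies two conditions.

- **(A1)** Every vertex lies on at most $D$ sites of its piece.
- **(A2)** At most $R$ pieces are attached to any one site, and every attached piece has at most $R$ ring faces.

Theorem 2 will follow by induction from the next proposition.

**Proposition 2.** *There are absolute constants $c,C>0$ with the following property. Let $\mathcal S$ be an admissible system with $m\ge CD^9$ sites, and let $\phi:\Omega\to\mathbb R$. Then $\Omega$ can be partitioned into sets $\Omega_\omega$, each identified with the set of states of an admissible system $\mathcal S_\omega$, such that:*

*(i) Every $\mathcal S_\omega$ has at most $(1-c/D^7)m$ sites.*

*(ii) $\operatorname{Var}\phi\le2^{O(D^2)}\,\mathbb E\operatorname{Var}(\phi\mid\omega)$.*

*(iii) There are disjoint blocks of $O(D^9)$ sites of $\mathcal S$ such that the two states of any move of any $\mathcal S_\omega$, viewed as states of $\mathcal S$, have heights that differ only within one block.*

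The proof occupies the next two subsections. We distinguish two cases according to the number $k$ of pieces.

### 4.2 Systems with many pieces

Suppose that $k\ge\varepsilon m$. In a forest, more than half of the nodes have at most one child. At most $k/4$ pieces have more than $4/\varepsilon$ sites. Hence at least $k/4$ pieces have at most one child and at most $4/\varepsilon$ sites. At least $k/8$ of these have depths of the same parity. Split them into two sets $I_1$ and $I_2$, each of size at least $k/32$.

The orientations of different pieces are independent. Therefore the variances of the conditional expectations of $\phi$, given the orientations on $I_1$ and on $I_2$ respectively, sum to at most $\operatorname{Var}\phi$. For one of the two sets, call it $I$, the orientations $\omega$ of its pieces thus satisfy $\operatorname{Var}\phi\le2\,\mathbb E\operatorname{Var}(\phi\mid\omega)$. This is (ii).

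We obtain $\mathcal S_\omega$ by deleting the pieces of $I$. The child of a deleted piece takes its place: it is attached to the same site, or it becomes a root. This preserves (A1) and (A2). It removes at least $\varepsilon m/32$ sites, which gives (i).

Take two states with the same $\omega$. At a remaining site, their height difference is the same in $\mathcal S$ and in $\mathcal S_\omega$. At a site of a deleted piece, it equals the difference at the site of attachment, or 0 if the piece was a root. For each remaining site $g$, form a block from $g$ and the sites of the deleted pieces attached to $g$. These blocks have size at most $1+4R/\varepsilon=O(D^9)$, and they satisfy (iii).

### 4.3 Systems with few pieces

From now on let $k<\varepsilon m$.

An inner vertex $v$ of a piece shares at most two faces with any outer vertex $w$. This is clear if their colors differ. If the colors agree, then two common faces would give three common neighbors, and hence a separating four-cycle through $v$ and $w$. By (A1), inner vertices therefore have degree at most $D+8$.

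Call two inner faces of a piece neighbors if they share an inner vertex. *Distances* between faces, and between sets of faces, refer to this relation. At most $L^r$ faces lie within distance $r$ of a given face.

An *operation* is a set $P$ of at most $4K$ sites of one piece, together with a rule that contracts some of them one after another. The rule chooses each face from the decisions revealed so far. For every possible outcome we require:

- **(O1)** At least one site is contracted.
- **(O2)** At the end, every vertex lies on at most $D$ free faces.

#### 4.3.1 Finding many operations

Let $P$ be a set of sites of a piece. A *boundary vertex* of $P$ is a vertex that lies on a site in $P$ and on a site not in $P$.

**Lemma 5.** *If $K\le|P|\le4K$ and $P$ has at most $\ell$ boundary vertices, then some rule makes $P$ an operation.*

**Proof.** Let $v_1,\dots,v_b$ be the boundary vertices, where $v_i$ lies on $q_i$ sites of $P$ and $q_1\le\dots\le q_b$. Put $r_i=\ell^2+q_1+\dots+q_i$. Let $j\geq0$ be the least index with $j=b$ or $q_{j+1}>r_j$. For $i<j$ we have $r_{i+1}\le2r_i$, so $r_j\le2^\ell\ell^2<K$. We call $v_1,\dots,v_j$ *protected*.

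During the contractions, a merged vertex counts as a boundary vertex if it contains one. A remaining site of $P$ is *blocked* in two cases:

- It contains a protected vertex.
- Two opposite vertices of it are boundary vertices that are opposite on no other remaining site of $P$.

The rule is to contract an unblocked site as long as there is one.

Two boundary vertices are never merged. Indeed, they would be opposite on two faces, so they would have a common neighbor that is not on the contracted face. Merging them would create a double edge. By Fact 1 and Lemma 2, this decision does not occur.

At the end, at most $q_1+\dots+q_j+\binom\ell2\le r_j$ sites of $P$ remain. As $r_j<K$, this proves (O1). For (O2), note that the faces at a protected vertex are unchanged. A boundary vertex $v_i$ with $i>j$ keeps its sites outside $P$, and it now lies on at most $r_j<q_i$ sites of $P$. Any other vertex involved lies on at most $r_j<D$ sites. ∎

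**Lemma 6.** *There are at least $m/(8K)$ operations on pairwise disjoint sets of sites.*

**Proof.** Call a site *light* if each of its vertices lies on at most $D/2$ sites. The contraction of a single light site is an operation. So we may assume that there are fewer than $m/K$ light sites.

In each piece, let $S$ consist of the outer vertices, the vertices on more than $D/2$ sites, and one vertex of each light site. The total size of these sets is at most
$$4\varepsilon m+\frac{8m}D+\frac mK\le\frac{3m}K .$$
Every face has a vertex in $S$. Hence the piece has a spanning forest $F$ of depth at most 2 whose set of roots is $S$. Extend $F$ to a spanning tree $T$ by adding $|S|-1$ edges. The duals of the remaining edges form a spanning tree $T^*$ on the faces, of maximum degree at most 4.

Root $T^*$. As long as it contains at least $K$ sites, take a lowest node whose subtree contains at least $K$ sites, and cut off this subtree. The sites in it form a *chunk*, of size between $K$ and $4K$. Fewer than $K$ sites of each piece are left over. So the total number of chunks lies between $3m/(16K)$ and $m/K$.

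Let $J$ consist, over all pieces, of the edges of $T-F$ and the edges whose duals were cut. Then $|J|\le4m/K$. For a chunk, let $\partial$ be the set of edges that separate the faces of its subtree from the other faces. This set has even degrees, is contained in $F\cup J$, and covers all boundary vertices of the chunk.

Suppose that $\partial$ contains the edge of $F$ from $v$ to its parent. By parity, another edge of $\partial$ leaves the subtree of $F$ rooted at $v$, and this edge belongs to $J$. Therefore each vertex of $\partial$ is an end of an edge of $\partial\cap J$, or an ancestor of such an end. The chunk thus has at most $6|\partial\cap J|$ boundary vertices.

Each edge of $J$ is counted for at most two chunks, so these numbers sum to at most $48m/K$. Consequently at most $m/(16K)$ chunks have more than $\ell$ boundary vertices. Lemma 5 applies to all the others. ∎

We discard every operation within distance 3 of a site that carries an attached piece, or of a ring face of an attached piece. By (A2) there are at most $2R\varepsilon m$ such faces. So at most $2R\varepsilon mL^3=m/(16K)$ operations are discarded.

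From the rest we greedily select at least $m/(64K^2L^7)$ operations at pairwise distance at least 8. They are vertex-disjoint. Hence their steps commute, and the outcome of each depends only on the orientation of its own sites.

#### 4.3.2 Keeping the variance

While an operation runs, each vertex on its sites consists of at most $16K$ original vertices. It therefore has degree at most $d=16K(D+8)$. Put $\eta=20d^2$, which is $O(D^2)$.

If $C$ is large enough, we can keep exactly $2^{4K}N$ of the selected operations, where $N\ge2\eta$ and $N\ge cm/D^7$ for an absolute constant $c>0$.

**Lemma 7.** *There is a set $I$ of $N$ of these operations whose joint outcome $\omega$ satisfies $\mathbb E\operatorname{Var}(\phi\mid\omega)\ge e^{-8K\eta}\operatorname{Var}\phi$.*

**Proof.** Pad every operation with void steps so that it has exactly $4K$ steps. Suppose that a prescribed number of steps of each operation has been performed. Let $V$ be the expected conditional variance of $\phi$ given the decisions revealed so far. Let $\mathcal J$ be a set of unfinished operations.

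Condition on the revealed decisions, and let $\xi_i$ be the next decision of operation $i\in\mathcal J$. Constant decisions are ignored. By Lemma 2, the state is uniform on the 2-orientations of the contracted pieces. These pieces are independent, so Proposition 1 gives
$$\operatorname{Var}\Big(\sum t_i\xi_i\Big)\le\eta\sum t_i^2\operatorname{Var}\xi_i .$$
Take $t_i=\operatorname{Cov}(\phi,\xi_i)/\operatorname{Var}\xi_i$ and put
$$s=\sum_i\operatorname{Var}\mathbb E(\phi\mid\xi_i)=\sum_it_i^2\operatorname{Var}\xi_i .$$
Then $s=\operatorname{Cov}(\phi,\sum t_i\xi_i)\le\sqrt{\eta s\operatorname{Var}\phi}$, and so $s\le\eta\operatorname{Var}\phi$.

Now average over the revealed decisions. The decreases of $V$ that the next steps of the operations in $\mathcal J$ would cause sum to at most $\eta V$. So one of these steps multiplies $V$ by at least $1-\eta/|\mathcal J|$.

We use this in $4K$ phases. A phase starts with $2r$ active operations. We advance $r$ distinct ones by one step each, always making the best choice among those not yet advanced in this phase. Only these $r$ operations stay active. As $r\ge N\ge2\eta$, the phase multiplies $V$ by at least $(1-\eta/r)^r\ge e^{-2\eta}$.

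After the last phase, the $N$ active operations are finished, and they form $I$. Forgetting the decisions of all other operations can only increase $V$. ∎

We partition $\Omega$ according to the outcome $\omega$ of the operations in $I$. Lemma 7 gives (ii).

#### 4.3.3 The reduced system

Fix $\omega$. From now on, "operation" means a member of $I$. Let $Q$ be a piece and let $Q'$ be the quadrangulation obtained from it. The free faces of $Q'$ are the uncontracted sites of $Q$. By (O2), every vertex of $Q'$ lies on at most $D$ of them. Distances are still measured in $Q$, and we have:

$(*)$ If two faces of $Q'$ share an inner vertex, then they are neighbors, or both lie within distance 1 of the same operation.

Split $Q'$ into parts. The *lining* of a part consists of its unfilled ring faces, together with the linings of the parts that fill its other ring faces. We say that the part itself, and all parts reached in this recursion, are *visited* for the lining. Induction shows:

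- **(L1)** The lining contains every face of $Q'$ that lies inside the outer cycle of the part and has a vertex on this cycle. It is connected under the relation of sharing a vertex.
- **(L2)** The number of visited parts, and the number of ring faces of each, are at most the size of the lining.

For (L2) we use that every part has an inner vertex, and hence at least two ring faces.

Let $g$ be a free face of a part. Its *class* is $\{g\}$ if $g$ is unfilled. Otherwise it is the lining of the part that fills $g$. The classes consist of free faces of $Q'$. Together with the lining of the outermost part, they partition the inner faces of $Q'$.

**Claim 1.** Let $Z$ be a separating four-cycle of $Q'$. If $Z$ has no outer vertex, then every face with a vertex on $Z$ lies within distance 3 of an operation. If $Z$ has an outer vertex, then some ring face lies within distance 2 of an operation.

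The cycle contains a merged vertex $w$. Otherwise it would be a four-cycle of the irreducible piece $Q$ and would bound an uncontracted face. The faces at $w$ lie within distance 1 of an operation. Suppose that all faces at a vertex lie within distance $j$ of an operation. By $(*)$, all faces at an adjacent inner vertex then lie within distance $j+1$ of an operation. Both statements follow by walking along $Z$ from $w$. △

**Claim 2.** The class of a filled free face lies within distance 3 of a single operation, and so has at most $R$ faces. If $Q$ is attached, then the outermost part has the same ring faces as $Q$, and none of them is filled.

Each face of the class has a vertex on the outer cycle of a visited part. This is a separating four-cycle of $Q'$ without outer vertices. By Claim 1, the face lies within distance 3 of an operation. The operations have pairwise distance at least 8, so by (L1) and $(*)$ this is the same operation for the whole class. The size is therefore at most $4KL^3=R$.

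A filled ring face of the outermost part would be bounded by a separating four-cycle with an outer vertex. For an attached piece this is excluded by Claim 1 and the choice of the operations. △

We can now define $\mathcal S_\omega$. Its pieces are the parts, taken over all $Q$, that have a free face. The other parts have only one 2-orientation, so the states of $\mathcal S_\omega$ correspond to $\Omega_\omega$. The pieces are attached as follows.

- The parts visited for the class of a filled free face $g$ are attached to $g$.
- If $Q$ was a root, then the parts visited for the lining of its outermost part are roots.
- If $Q$ was attached to a site $f$, then $f$ is uncontracted. The outermost part is attached to the new site whose class contains $f$. If there is no such site, it becomes a root.

In the last case, Claim 2 shows that no other part is visited for the outermost lining. It also shows that a site in no class belongs to a root.

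Take two states in $\Omega_\omega$. Lemma 2(a) and the additivity of potentials under splitting give:

$(**)$ At an uncontracted site of $\mathcal S$, their height difference equals the difference in $\mathcal S_\omega$ at the new site whose class contains it. The difference is 0 if there is no such site.

*Admissibility.* By (L1), each new site at a vertex $v$ has a face at $v$ in its class. The classes are disjoint, so (A1) holds.

A site that carried attached pieces has distance at least 4 from all operations. By Claim 2 it does not belong to the class of a filled face. So it is either a new site by itself or in no class. Each piece that it carried is replaced by at most one piece, with the same ring faces. A filled face carries only parts visited for its class. By (L2) and Claim 2 there are at most $R$ of these, each with at most $R$ ring faces. This proves (A2).

*Condition (i).* The classes are nonempty and disjoint, and each operation contracts a site. So $\mathcal S_\omega$ has at most $m-N$ sites.

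*Condition (iii).* For each operation, form a block from the sites within distance 3 of it. These blocks are disjoint and have size at most $R$. Every other site is a block by itself.

Consider a move of $\mathcal S_\omega$ at a site $g$. By $(**)$, the uncontracted sites whose heights change are those in the class of $g$. Let $P$ be an operation at distance more than 1 from this class. Then the height is unchanged on all uncontracted faces within distance 1 of $P$. This includes ring faces, which occur at this distance only in roots.

Undo the contractions of $P$ in reverse order. Within one piece, heights and potentials differ by a constant in each state. So Lemma 2 shows at each step that the height of the restored face is unchanged as well.

Heights therefore change only in the class of $g$ and in operations within distance 1 of it. If $g$ is filled, all these sites lie in one block by Claim 2. If $g$ is unfilled, they form the set $\{g\}$ or lie in the block of the unique operation within distance 1 of $g$. This proves (iii) and completes the proof of Proposition 2. ∎

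### 4.4 Completing the proof of Theorem 2

Let $\Lambda(m)$ be the least number $\Lambda\geq1$ such that $\operatorname{Var}\phi\le\Lambda\,\mathcal E(\phi)$ for all $\phi$ and all admissible systems with at most $m$ sites. Lemma 4 with a single block gives $\Lambda(m)\le8^m$. This is $2^{O(D^9)}$ for $m<CD^9$.

For a system with $m\ge CD^9$ sites we apply Proposition 2. Write $\Lambda'=\Lambda((1-c/D^7)m)$. By (i) and (ii),
$$\operatorname{Var}\phi\le2^{O(D^2)}\,\Lambda'\cdot\frac1{|\Omega|}\sum_\omega\ \sum_{\text{moves }\{X,Y\}\text{ of }\mathcal S_\omega}(\phi(X)-\phi(Y))^2 .$$
No pair of states occurs for two different $\omega$. So (iii) and Lemma 4 give $\operatorname{Var}\phi\le2^{O(D^9)}\Lambda'\,\mathcal E(\phi)$. After $O(D^7\log m)$ such rounds fewer than $CD^9$ sites remain. Hence
$$\Lambda(m)\le m^{O(D^{16})}\qquad(m\ge2).$$

Now let $Q$ be as in Theorem 2. Split it into parts, and make every part with a free face a root. This system has at most $n$ sites, and its set of states is $\Omega(Q)$. It is admissible because the vertices of its sites are inner vertices of $Q$.

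Each move of this system reverses a directed four-cycle of $Q$. It is thus a transition of $M_2$, with probability at least $1/(2n^4)$. Fact 4 applies with $A=2n^4\Lambda(n)$. Since $|\Omega(Q)|\le2^{2n}$ and $D=O(\Delta)$, we obtain $\tau_{\rm mix}\le n^{O(\Delta^{16})}$. ∎
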